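\documentclass[letterpaper]{amsart}
\usepackage{amsmath, amssymb, amsthm, hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\lmin}{\lambda_{\min}}

\title{Spectral gap of block shuffles with two particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Block shuffle, interchange process, hypergraph, spectral gap, Caputo's conjecture, Specht module}
\subjclass{60J27, 05E10, 20C30, 05C50}

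\begin{document}

\begin{abstract}
Caputo conjectured that the block shuffle on a weighted hypergraph has the same spectral gap as the motion of a single particle. We prove the two-particle case for all uniform hypergraphs and all linear hypergraphs, with arbitrary weights, block sizes and number of vertices. As a consequence, we obtain the full conjecture when every block omits at most two vertices. The proof turns a two-particle function into a family of one-particle functions and compares their energies on each triple of vertices. The conjecture for general hypergraphs remains open.
\end{abstract}
\maketitle

\section{Introduction}

In this paper, we study \emph{block shuffles}. These are Markov chains on the symmetric group $\symm_n$ that repeatedly select a set of positions and put the cards there in a uniformly random order. For a large class of such chains, we show that a pair of cards has exactly the same spectral gap as one card.

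Our interest comes from a growing family of results in which the relaxation of a large system is governed by one or two of its particles. The model is the theorem of Caputo--Liggett--Richthammer \cite{CLR} on the interchange process. Alon--Puder \cite{AP} have proposed an analogue for unitary groups, and Caputo--Quattropani--Sau \cite{CQS} have proved one for stochastic exchange models on arbitrary hypergraphs. For block shuffles the corresponding statement is a conjecture of Caputo, recorded in \cite{Piras, Cesi} and in \cite[Conjecture 1.7]{BC}.

\subsubsection*{Shuffling along the edges of a graph}
Let $c_{xy}=c_{yx}\geq 0$ be weights on the pairs in $[n]=\{1,\ldots,n\}$. The \emph{interchange process} swaps the cards in positions $x$ and $y$ at rate $c_{xy}$. Its Laplacian is
\begin{equation}\label{eq:interchange}
\Gamma(c):=\sum_{\{x,y\}}c_{xy}\,\big(1-(x\;y)\big)\in\R[\symm_n].
\end{equation}
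Aldous conjectured that the smallest eigenvalue of $\Gamma(c)$ on the nontrivial Specht modules $S^\mu$ is attained at $\mu=(n-1,1)$, the module describing one card. The proof in \cite{CLR} removes vertices one at a time using the star--mesh transformation of electrical networks, and controls each step with the \emph{octopus inequality}.

\subsubsection*{Generalization to hypergraphs}
Assume throughout that $n\geq 4$. A \emph{weighted hypergraph} $\alpha$ assigns a weight $\alpha_A\geq0$ to each $A\subseteq[n]$ with $|A|\geq2$. The sets of positive weight are its \emph{blocks}.

\begin{definition}
The block shuffle of $\alpha$ is the continuous-time Markov chain with Laplacian
\[
\LL(\alpha):=\sum_A\alpha_A\,(1-e_A),\qquad\text{where}\qquad e_A:=\frac1{|A|!}\sum_{w\in\symm_A}w .
\]
Write $\lmin(\alpha,\mu)$ for the smallest eigenvalue of $\LL(\alpha)$ on $S^\mu$, and set $\gamma(\alpha):=\lmin(\alpha,(n-1,1))$.
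\end{definition}

\begin{conj}[Caputo]\label{conj:caputo}
For every $\alpha$ and every partition $\mu\neq(n)$ of $n$, we have $\lmin(\alpha,\mu)\geq\gamma(\alpha)$.
\end{conj}

When all blocks have size two, this is the theorem of \cite{CLR}. Bristiel--Caputo \cite[Theorem 1.8]{BC} proved the mean-field case, in which $\alpha_A$ depends only on $|A|$. The closest work to ours is that of Alon--Kozma--Puder \cite{AKP}, who generalized the octopus inequality and used it to prove the conjecture for certain structured families of hypergraphs.

Two cards bring in the modules $S^{(n-2,1,1)}$ and $S^{(n-2,2)}$. The first is easy to handle (Proposition \ref{prop:hook}), so $\mu=(n-2,2)$ is the first real test of Conjecture \ref{conj:caputo}. To our knowledge, this case was open for general $r$-uniform hypergraphs with $r\geq4$.

A single card performs a random walk on $[n]$. Its jump rates, total rates and jump probabilities are
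\begin{equation}\label{eq:rates}
c_{xy}:=\sum_{A\ni x,y}\frac{\alpha_A}{|A|},\qquad c_x:=\sum_{y\neq x}c_{xy},\qquad p_{xy}:=\frac{c_{xy}}{c_x}\qquad(x\neq y),
\end{equation}
with $p_{xy}:=0$ if $c_x=0$.

\begin{definition}\label{def:spread}
Call $\alpha$ \emph{spread} if $p_{xy}\leq 1/(|A|-1)$ for every block $A$ and all distinct $x,y\in A$.
\end{definition}

A hypergraph is \emph{uniform} if its blocks all have the same size, and \emph{linear} if two distinct blocks share at most one vertex. Both kinds are spread for every choice of weights (Lemma \ref{lem:spread}). Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\alpha$ be spread, for instance uniform or linear. Then:
\begin{enumerate}
\item $\lmin(\alpha,(n-2,2))\geq\gamma(\alpha)$.\medskip
\item The Markov chain that records the positions of two cards has spectral gap exactly $\gamma(\alpha)$.
\end{enumerate}
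\end{theorem}

For large blocks, no other modules matter, and we obtain a complete case of Conjecture \ref{conj:caputo}.

\begin{cor}\label{cor:codim}
Conjecture \ref{conj:caputo} holds whenever every block has at least $n-2$ vertices.
\end{cor}

Our argument also gives a bound for every hypergraph. Let $\kappa(\alpha)$ be the smallest number $\kappa\geq1$ such that
\begin{equation}\label{eq:kappa}
\frac{1+p_{xy}}{|A|}\leq\frac{\kappa}{|A|-1}\qquad\text{for every block $A$ and all distinct }x,y\in A .
\end{equation}
Then $\kappa(\alpha)<2$, and $\kappa(\alpha)=1$ if and only if $\alpha$ is spread.

\begin{theorem}\label{thm:general}
For every weighted hypergraph $\alpha$,
\[
\lmin(\alpha,(n-2,2))\geq\frac{\gamma(\alpha)}{\kappa(\alpha)} .
\]
If all block sizes lie between $r$ and $s$, where $2\leq r\leq s$, then $\kappa(\alpha)\leq\dfrac{1-1/s}{1-1/r}$.
\end{theorem}

There is a consequence for graphs as well. Alon \cite{Alon} has asked for the optimal constants comparing the least eigenvalues of $\Gamma(c)$ on two Specht modules. For the shapes $(n-2,2)$ and $(n-1,1)$, we improve on the constant $1$ of \cite{CLR} when the graph is built from large cliques.

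\begin{theorem}\label{thm:graph}
Suppose every block of $\alpha$ has at least $r\geq2$ vertices, and let $c$ be given by \eqref{eq:rates}. Then every eigenvalue of $\Gamma(c)$ on $S^{(n-2,2)}$ is at least $(2-2/r)\,\gamma(\alpha)$.
\end{theorem}

We do not prove Conjecture \ref{conj:caputo} in general. Apart from Corollary \ref{cor:codim}, our results concern only two cards, and they lose the factor $\kappa(\alpha)$ when $\alpha$ is not spread.

\subsubsection*{Methods}
We view a vector of $S^{(n-2,2)}$ as a symmetric matrix $F$ with zero diagonal, and use its rows as test functions for the one-card walk. Alon \cite{Alon} uses such test functions for the interchange process, leaving the diagonal equal to zero and incurring an additive error. We instead complete row $x$ to a function $\widehat F_x$ that is harmonic at $x$, which brings in the star--mesh transformation used in \cite{CLR}. We need neither the octopus inequality nor induction on $n$.

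Let $\D$ and $\E$ be the quadratic forms of $\LL(\alpha)$ on vectors and on matrices. The key estimate is the following.

\begin{theorem}\label{thm:comparison}
For every $\alpha$ and every symmetric matrix $F$ with zero diagonal,
\[
\sum_{x=1}^n\D(\widehat F_x)\leq\kappa(\alpha)\,\E(F).
\]
\end{theorem}

Its proof has three steps.
\begin{enumerate}
\item We write the left side, and a lower bound for $\E(F)$, as weighted sums of the squares $(F_{xy}-F_{xz})^2$ (Lemma \ref{lem:starmesh} and Proposition \ref{prop:energy}). Completing the row adds a weight $c_{xy}c_{xz}/c_x$ to each square.\medskip
\item The \emph{Splitting Lemma} (Lemma \ref{lem:splitting}) bounds this extra weight by two terms. The first is charged to the blocks containing all of $x,y,z$. This is where $\kappa(\alpha)$ enters.\medskip
\item The second term is charged to the blocks containing exactly two of $x,y,z$. This cannot be done one row at a time. The \emph{Triangle Lemma} (Lemma \ref{lem:triangle}) shows that it can be done once the rows $x$, $y$ and $z$ are taken together.
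\end{enumerate}

Section \ref{sec:reps} describes the modules and quadratic forms for one and two cards. Section \ref{sec:triples} proves the two lemmas on triples. In Section \ref{sec:test} we construct the functions $\widehat F_x$ and prove Theorem \ref{thm:comparison}. Section \ref{sec:main} deduces the remaining results and discusses their sharpness.

\section{Representations of $\symm_n$ on points and pairs}\label{sec:reps}

In this section we recall models for the modules that we need, and estimate the quadratic form of $\LL(\alpha)$ on each of them. The representation theory is standard; see \cite{Sagan}.

\subsection{Conventions}
In an orthogonal representation of $\symm_n$, the element $e_A$ acts as the orthogonal projection onto the $\symm_A$-invariant vectors. Hence
\begin{equation}\label{eq:form}
\langle v,\LL(\alpha)v\rangle=\sum_A\alpha_A\,\|v-e_Av\|^2 .
\end{equation}
In particular, all eigenvalues of $\LL(\alpha)$ lie between $0$ and $\sum_A\alpha_A$.

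For $h\in\R^n$ and a nonempty set $A\subseteq[n]$, put
\begin{equation}\label{eq:variance}
V_A(h):=\min_{m\in\R}\ \sum_{y\in A}\big(h(y)-m\big)^2=\frac1{|A|}\sum_{\{y,z\}\subseteq A}\big(h(y)-h(z)\big)^2 .
\end{equation}
The minimum is attained at the mean of $h$ on $A$. Note that $V_A(h)\leq V_B(h)$ when $A\subseteq B$. Sums over $\{y,z\}$ always run over unordered pairs of distinct vertices.

\subsection{One card}
On the permutation module $\R^n\cong S^{(n)}\oplus S^{(n-1,1)}$, the form \eqref{eq:form} is
\[
\D(h):=\sum_A\alpha_AV_A(h)=\sum_{\{y,z\}}c_{yz}\big(h(y)-h(z)\big)^2 .
\]
So $\gamma(\alpha)$ is the spectral gap of the weighted graph $c$, and
\begin{equation}\label{eq:poincare}
\D(h)\geq\gamma(\alpha)\,V_{[n]}(h)\qquad\text{for all }h\in\R^n .
\end{equation}

\subsection{Two cards}
A function of the positions of two cards is a real $n\times n$ matrix $F$ with zero diagonal. The group $\symm_n$ acts by permuting rows and columns simultaneously. We write $F_x\in\R^n$ for row $x$, and set
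\[
\|F\|^2:=\sum_{x,y}F_{xy}^2,\qquad \E(F):=\sum_A\alpha_A\|F-e_AF\|^2 .
\]
By Young's rule, this module is isomorphic to
\begin{equation}\label{eq:young}
S^{(n)}\oplus S^{(n-1,1)}\oplus S^{(n-1,1)}\oplus S^{(n-2,2)}\oplus S^{(n-2,1,1)} .
\end{equation}
Among the matrices with zero diagonal and zero row sums, the symmetric ones form $S^{(n-2,2)}$ and the antisymmetric ones form $S^{(n-2,1,1)}$.

The matrix $e_AF$ is obtained from $F$ as follows:
\begin{itemize}
\item for each $x\notin A$, the entries $F_{xy}$ with $y\in A$ are replaced by their mean, and likewise the entries $F_{yx}$ with $y\in A$;
\item the off-diagonal entries in $A\times A$ are replaced by their mean, which we call $m_A$;
\item all other entries are unchanged.
\end{itemize}

For antisymmetric matrices, the rows can be used as they are. The argument is elementary and we claim no novelty for it.

\begin{prop}\label{prop:hook}
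For every $\alpha$, we have $\lmin(\alpha,(n-2,1,1))\geq\gamma(\alpha)$.
\end{prop}

\begin{proof}
Let $F$ be antisymmetric with zero row sums. Then $m_A=0$, so $e_AF$ vanishes on all of $A\times A$. Thus every row of $e_AF$ is constant on $A$, and
\[
\|F-e_AF\|^2\geq\sum_xV_A(F_x).
\]
Summing over $A$ and applying \eqref{eq:poincare} to each row gives $\E(F)\geq\sum_x\D(F_x)\geq\gamma(\alpha)\|F\|^2$.
\end{proof}

For symmetric matrices $m_A$ need not vanish, and this argument fails. We will need to keep track of which blocks contain the second card.

\begin{definition}
For distinct $x,y,z\in[n]$, define
\[
\theta_{xyz}:=\sum_{A\supseteq\{x,y,z\}}\frac{\alpha_A}{|A|},\qquad
\theta^+_{xyz}:=\sum_{A\supseteq\{x,y,z\}}\frac{\alpha_A}{|A|-1},\qquad
c_{yz|x}:=\sum_{\substack{A\ni y,z\\ A\not\ni x}}\frac{\alpha_A}{|A|}.
\]
Given a symmetric matrix $F$, write $g_{x;yz}:=(F_{xy}-F_{xz})^2$.
\end{definition}

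Observe that $\theta_{xyz}$ is symmetric in its three indices, and that
\begin{equation}\label{eq:csplit}
c_{yz}=\theta_{xyz}+c_{yz|x}.
\end{equation}
We use $\sum_{x;yz}$ for the sum over all $x\in[n]$ and all unordered pairs $\{y,z\}\subseteq[n]\setminus\{x\}$.

\begin{prop}\label{prop:energy}
If $F$ is symmetric with zero diagonal, then
\[
\E(F)\geq\sum_{x;yz}\big(2c_{yz|x}+\theta^+_{xyz}\big)\,g_{x;yz}.
\]
\end{prop}

\begin{proof}
By the description of $e_AF$ and the symmetry of $F$,
\begin{align}
\|F-e_AF\|^2&=2\sum_{x\notin A}V_A(F_x)+\sum_{x\in A}\ \sum_{y\in A\setminus\{x\}}(F_{xy}-m_A)^2\label{eq:block}\\
&\geq2\sum_{x\notin A}V_A(F_x)+\sum_{x\in A}V_{A\setminus\{x\}}(F_x).\notag
\end{align}
Expand the last line using \eqref{eq:variance}. The square $g_{x;yz}$ appears only when $y,z\in A$. Its coefficient is then $2/|A|$ if $x\notin A$, and $1/(|A|-1)$ if $x\in A$. Multiplying by $\alpha_A$ and summing over $A$ proves the claim.
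\end{proof}

\section{The Splitting Lemma and the Triangle Lemma}\label{sec:triples}

The goal of this section is to prove two estimates for a single triple of vertices. For $s,t\geq0$, let
\[
s:t\ :=\ \frac{st}{s+t},\qquad\text{with }\ 0:0\ :=\ 0,
\]
be the conductance of two edges of conductances $s$ and $t$ placed in series. This function is continuous on $[0,\infty)^2$.

\subsection{Splitting a mesh conductance}
Put
\[
\omega_{x;yz}:=p_{xy}\,c_{xz}=p_{xz}\,c_{xy}.
\]
This is the conductance added between $y$ and $z$ by the star--mesh transformation at $x$.

\begin{lemma}[Splitting Lemma]\label{lem:splitting}
For distinct $x,y,z\in[n]$,
\[
\omega_{x;yz}\leq\max(p_{xy},p_{xz})\,\theta_{xyz}+\big(c_{xy|z}:c_{xz|y}\big).
\]
\end{lemma}

\begin{proof}
Write $\theta=\theta_{xyz}$, $s=c_{xy|z}$ and $t=c_{xz|y}$. Exchanging $y$ and $z$ if necessary, assume $s\geq t$. By \eqref{eq:csplit},
\[
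\omega_{x;yz}=p_{xy}\,\theta+p_{xy}\,t .
\]
It therefore suffices to show that $p_{xy}\,t\leq s:t$. This is clear when $t=0$. When $t>0$, the bound $c_x\geq c_{xy}+c_{xz}$ gives
\[
p_{xy}\leq\frac{\theta+s}{2\theta+s+t}\leq\frac{s}{s+t},
\]
where the second inequality is equivalent to $\theta t\leq\theta s$. Multiplying by $t$ completes the proof.
\end{proof}

\subsection{The three meshes of a triangle}
In a weighted triangle, the two edges at a vertex may together conduct far more than the opposite edge. Nevertheless, the three series connections together have no more energy than the triangle itself.

\begin{lemma}[Triangle Lemma]\label{lem:triangle}
Let $a_1,a_2,a_3\geq0$ and $u\in\R^3$. Then
\[
\sum_{i=1}^3(a_j:a_k)\,(u_j-u_k)^2\leq\sum_{i=1}^3a_i\,(u_j-u_k)^2,
\]
where $\{j,k\}=\{1,2,3\}\setminus\{i\}$ in each summand.
\end{lemma}

\begin{proof}
By continuity we may assume that every $a_i$ is positive. Let $L$ be the Laplacian of the triangle in which the edge $\{j,k\}$ has weight $a_i$, so that the right side of the claim is $u^TLu$. Let $D$ be the diagonal matrix of the degrees $D_i=a_j+a_k$.

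We first show that
\begin{equation}\label{eq:LDL}
u^TLD^{-1}Lu\geq u^TLu .
\end{equation}
The matrix $N=D^{-1/2}LD^{-1/2}$ is positive semidefinite and singular, and has trace $3$. Its eigenvalues are at most $2$, because
\[
v^T(2D-L)v=\sum_ia_i(v_j+v_k)^2\geq0\qquad\text{for all }v\in\R^3 .
\]
So one eigenvalue of $N$ is $0$, and the other two are each at least $3-2=1$. Hence $N^2-N$ is positive semidefinite. Evaluating it at $D^{1/2}u$ gives \eqref{eq:LDL}.

Next, completing the square in $u_i$ yields, for each $i$,
\[
u^TLu=\big(a_i+(a_j:a_k)\big)(u_j-u_k)^2+\frac{(Lu)_i^2}{D_i}.
\]
Adding these three identities and using \eqref{eq:LDL}, we obtain
\[
\sum_{i}(a_j:a_k)(u_j-u_k)^2=2\,u^TLu-u^TLD^{-1}Lu\leq u^TLu.\qedhere
\]
\end{proof}

We will apply Lemma \ref{lem:triangle} in the following form.

\begin{cor}\label{cor:triangle}
For every symmetric matrix $F$,
\[
\sum_{x;yz}\big(c_{xy|z}:c_{xz|y}\big)\,g_{x;yz}\leq\sum_{x;yz}c_{yz|x}\,g_{x;yz}.
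\]
\end{cor}

\begin{proof}
Group the terms on both sides by the set $T=\{x,y,z\}$, and fix $T$. To each vertex of $T$ attach the data of the opposite pair:
\[
(u_x,u_y,u_z):=(F_{yz},F_{xz},F_{xy}),\qquad(a_x,a_y,a_z):=(c_{yz|x},c_{xz|y},c_{xy|z}).
\]
Since $F$ is symmetric, $g_{x;yz}=(u_y-u_z)^2$, $g_{y;xz}=(u_x-u_z)^2$ and $g_{z;xy}=(u_x-u_y)^2$. The inequality between the terms belonging to $T$ is now Lemma \ref{lem:triangle}.
\end{proof}

\section{Constructing test functions for one card}\label{sec:test}

In this section we complete the rows of a symmetric matrix and bound the total energy of the completed rows. Throughout, $F$ is symmetric with zero diagonal.

\subsection{Harmonic completion}

\begin{definition}
For $x\in[n]$, define $\widehat F_x\in\R^n$ by
\[
\widehat F_x(y):=F_{xy}\quad\text{for }y\neq x,\qquad\qquad\widehat F_x(x):=\sum_{y\neq x}p_{xy}F_{xy}.
\]
\end{definition}

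The first part of the next lemma is the classical star--mesh identity.

\begin{lemma}\label{lem:starmesh}
The completed rows have the following properties.
\begin{enumerate}
\item Their total energy is
\[
\sum_x\D(\widehat F_x)=\sum_{x;yz}\big(c_{yz}+\omega_{x;yz}\big)\,g_{x;yz}.
\]
\item If $F$ has zero row sums, then $\sum_x\D(\widehat F_x)\geq\gamma(\alpha)\,\|F\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $x$. The pairs not containing $x$ contribute $\sum_{\{y,z\}\not\ni x}c_{yz}\,g_{x;yz}$ to $\D(\widehat F_x)$. If $c_x>0$, then $(p_{xy})_{y\neq x}$ is a probability vector, and the pairs containing $x$ contribute
\[
c_x\sum_{y\neq x}p_{xy}\big(F_{xy}-\widehat F_x(x)\big)^2
=c_x\sum_{\{y,z\}\not\ni x}p_{xy}\,p_{xz}\,g_{x;yz}
=\sum_{\{y,z\}\not\ni x}\omega_{x;yz}\,g_{x;yz}.
\]
If $c_x=0$, all three expressions vanish. Now sum over $x$.\medskip

\noindent(2) The function $\widehat F_x$ agrees with $F_x$ on $[n]\setminus\{x\}$, and has mean zero there. By \eqref{eq:poincare},
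\[
\D(\widehat F_x)\geq\gamma(\alpha)\,V_{[n]}(\widehat F_x)\geq\gamma(\alpha)\,V_{[n]\setminus\{x\}}(\widehat F_x)=\gamma(\alpha)\sum_{y\neq x}F_{xy}^2 .
\]
Summing over $x$ gives the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:comparison}: the comparison}

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
Write $\kappa=\kappa(\alpha)$ and $\pi_{x;yz}=\max(p_{xy},p_{xz})$. Multiply \eqref{eq:kappa} by $\alpha_A$ and sum over the blocks containing $\{x,y,z\}$. This gives
\begin{equation}\label{eq:inside}
(1+\pi_{x;yz})\,\theta_{xyz}\leq\kappa\,\theta^+_{xyz}.
\end{equation}
Starting from Lemma \ref{lem:starmesh}(1) and \eqref{eq:csplit}, we find
\begin{align*}
\sum_x\D(\widehat F_x)
&=\sum_{x;yz}\big(c_{yz|x}+\theta_{xyz}+\omega_{x;yz}\big)\,g_{x;yz}\\
&\leq\sum_{x;yz}\Big(c_{yz|x}+\big(c_{xy|z}:c_{xz|y}\big)+(1+\pi_{x;yz})\,\theta_{xyz}\Big)g_{x;yz}\tag{Lemma \ref{lem:splitting}}\\
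&\leq\sum_{x;yz}\big(2c_{yz|x}+(1+\pi_{x;yz})\,\theta_{xyz}\big)\,g_{x;yz}\tag{Corollary \ref{cor:triangle}}\\
&\leq\kappa\sum_{x;yz}\big(2c_{yz|x}+\theta^+_{xyz}\big)\,g_{x;yz}\tag{by \eqref{eq:inside} and $\kappa\geq1$}\\
&\leq\kappa\,\E(F).\tag{Proposition \ref{prop:energy}}
\end{align*}
\end{proof}

\section{Proof of the Main Theorem: the gap for two cards}\label{sec:main}

We now translate Theorem \ref{thm:comparison} into statements about eigenvalues. Theorems \ref{thm:main} and \ref{thm:general} are proved in Section \ref{sec:proofs}, and Corollary \ref{cor:codim} and Theorem \ref{thm:graph} in Section \ref{sec:special}. Section \ref{sec:sharp} contains examples of equality.

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:general}}\label{sec:proofs}
We first identify some spread hypergraphs.

\begin{lemma}\label{lem:spread}
Suppose that any two blocks of $\alpha$ with at least two common vertices have the same size. Then $\alpha$ is spread. In particular, uniform hypergraphs and linear hypergraphs are spread.
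\end{lemma}

\begin{proof}
Let $x\neq y$ lie in a block of size $r$. Every block containing both $x$ and $y$ then has size $r$, so
\[
c_x=\sum_{A\ni x}(|A|-1)\frac{\alpha_A}{|A|}\geq(r-1)\sum_{A\ni x,y}\frac{\alpha_A}{|A|}=(r-1)\,c_{xy}.\qedhere
\]
\end{proof}

\begin{example}\rm
A spread hypergraph may also have nested blocks. On the torus $(\Z/m\Z)^2$ with $m\geq5$, give all nearest-neighbor edges one positive weight and all unit squares another. Symmetry under rotation about $x$ shows that $p_{xy}\leq1/4$ for every $y$. So this hypergraph is spread, whatever the two weights are.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $F\in S^{(n-2,2)}$. By Lemma \ref{lem:starmesh}(2) and Theorem \ref{thm:comparison},
\[
\gamma(\alpha)\,\|F\|^2\leq\sum_x\D(\widehat F_x)\leq\kappa(\alpha)\,\E(F),
\]
which is the first claim.

If every block has at least $r$ vertices, then
\begin{equation}\label{eq:degree}
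c_x\geq(r-1)\sum_{A\ni x}\frac{\alpha_A}{|A|},
\end{equation}
and hence $p_{xy}\leq1/(r-1)$. For a block $A$ with $|A|\leq s$, it follows that
\[
\frac{|A|-1}{|A|}\,(1+p_{xy})\leq\Big(1-\frac1s\Big)\frac{r}{r-1}.
\]
The right side is at least $1$, so it is an upper bound for $\kappa(\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Since $\alpha$ is spread, $\kappa(\alpha)=1$. Now apply Theorem \ref{thm:general}.\medskip

\noindent(2) By \eqref{eq:young}, the spectral gap for two cards is the least of
\[
\gamma(\alpha),\qquad\lmin(\alpha,(n-2,2)),\qquad\lmin(\alpha,(n-2,1,1)).
\]
Part (1) and Proposition \ref{prop:hook} show that this is $\gamma(\alpha)$.
\end{proof}

\subsection{Special cases}\label{sec:special}

\subsubsection*{Blocks that omit at most two vertices}
By the branching rule, $S^\mu$ has a nonzero $\symm_A$-invariant vector only if $\mu_1\geq|A|$. Therefore
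\begin{equation}\label{eq:branch}
e_A=0\ \text{ on }S^\mu\qquad\text{whenever }\mu_1<|A|.
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:codim}]
If $\mu_1\leq n-3$, then \eqref{eq:branch} shows that $\LL(\alpha)$ acts on $S^\mu$ as the scalar $\sum_A\alpha_A$, which is at least $\gamma(\alpha)$. There is nothing to prove for $\mu=(n-1,1)$, and Proposition \ref{prop:hook} covers $\mu=(n-2,1,1)$.

It remains to treat $\mu=(n-2,2)$. Let $\alpha'$ be the restriction of $\alpha$ to the sets of size $n-2$, and let $b$ be the total weight of the larger blocks. By \eqref{eq:branch}, we have $\LL(\alpha)=\LL(\alpha')+b$ on $S^{(n-2,2)}$. On $S^{(n-1,1)}$, the difference $\LL(\alpha)-\LL(\alpha')$ has norm at most $b$. Since $\alpha'$ is uniform, Theorem \ref{thm:main} gives
\[
\lmin(\alpha,(n-2,2))=\lmin(\alpha',(n-2,2))+b\geq\gamma(\alpha')+b\geq\gamma(\alpha).\qedhere
\]
\end{proof}

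\subsubsection*{The interchange process on a sum of cliques}
When all blocks are large, \eqref{eq:degree} allows a stronger estimate of the series term in the Splitting Lemma.

\begin{proof}[Proof of Theorem \ref{thm:graph}]
Let $F\in S^{(n-2,2)}$. Since $1-(y\;z)=2(1-e_{\{y,z\}})$, equation \eqref{eq:block} shows that the operator \eqref{eq:interchange} satisfies
\begin{equation}\label{eq:Gammaform}
\langle F,\Gamma(c)F\rangle=2\sum_{x;yz}c_{yz}\,g_{x;yz}.
\end{equation}
Fix distinct $x,y,z$, and write $\theta=\theta_{xyz}$, $s=c_{xy|z}$ and $t=c_{xz|y}$. These are sums over three disjoint families of blocks containing $x$. So \eqref{eq:degree} gives $c_x\geq(r-1)(\theta+s+t)$. If $\theta+s+t>0$, it follows that
\[
(r-1)\,\omega_{x;yz}\leq\frac{(\theta+s)(\theta+t)}{\theta+s+t}=\theta+\frac{st}{\theta+s+t}\leq\theta+(s:t).
\]
If $\theta+s+t=0$, then $\omega_{x;yz}=0$ and the resulting bound holds trivially. By Corollary \ref{cor:triangle} and \eqref{eq:csplit},
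\[
(r-1)\sum_{x;yz}\omega_{x;yz}\,g_{x;yz}\leq\sum_{x;yz}c_{yz}\,g_{x;yz}.
\]
Combining this with both parts of Lemma \ref{lem:starmesh} and with \eqref{eq:Gammaform}, we conclude that
\[
\gamma(\alpha)\,\|F\|^2\leq\frac r{r-1}\sum_{x;yz}c_{yz}\,g_{x;yz}=\frac{r}{2(r-1)}\,\langle F,\Gamma(c)F\rangle.\qedhere
\]
\end{proof}

\subsection{Sharpness}\label{sec:sharp}

\begin{example}[The four-cycle]\rm
Let $n=4$, and give weight $1$ to $\{1,2\}$, $\{2,3\}$, $\{3,4\}$ and $\{1,4\}$. Then $\gamma(\alpha)=1$ and $\Gamma(c)=\LL(\alpha)$. The symmetric matrix with
\[
F_{12}=F_{34}=1,\qquad F_{23}=F_{14}=-1,\qquad F_{13}=F_{24}=0
\]
lies in $S^{(2,2)}$ and has $\E(F)=8=\|F\|^2$. So equality holds in Theorem \ref{thm:main}(1), and in Theorem \ref{thm:graph} with $r=2$.
\end{example}

\begin{example}[A single block]\rm
Let $[n]$ be the only block, with weight $1$. Then $\gamma(\alpha)=1$ and every $c_{xy}$ equals $1/n$. By \eqref{eq:Gammaform} and \eqref{eq:variance}, the operator $\Gamma(c)$ acts on $S^{(n-2,2)}$ as the scalar $2-2/n$. Hence the constant in Theorem \ref{thm:graph} is attained for every $r\geq4$, by taking $n=r$.
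\end{example}

Our last example shows where the method stops.

\begin{example}[Heavy pairs inside a larger block]\rm
Let $n=4$. Give weight $1$ to $\{1,2,3,4\}$, and weight $\beta>0$ to each of $\{1,2\}$ and $\{3,4\}$. Then
\[
p_{12}=\frac{2\beta+1}{2\beta+3}\qquad\text{and}\qquad\kappa(\alpha)=1+\frac{\beta}{2\beta+3}.
\]
Let $F$ be symmetric with $F_{12}=F_{34}=2$ and all other off-diagonal entries equal to $-1$. Then $\E(F)=24$, while for each $x$,
\[
\D(\widehat F_x)=6+\min_{d\in\R}\Big(\frac34\,d^2+\frac\beta2\,(d-2)^2\Big)=6+\frac{6\beta}{2\beta+3}.
\]
So Theorem \ref{thm:comparison} holds with equality, and no other choice of diagonal entries gives a smaller left side. Conjecture \ref{conj:caputo} is true in this example, since $\gamma(\alpha)=1$ and $1-e_{[4]}$ is the identity on every nontrivial Specht module. Removing the factor $\kappa(\alpha)$ from Theorem \ref{thm:general} will therefore require changing more than the diagonal of $F$.
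\end{example}

\end{document}
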